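# Reducibility of transport equations with unbounded perturbations by one contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bambusi–Langella–Montalto reducibility theorem for transport equations on $\mathbb T^d$. We write the diagonalizing operator as a product ordered by Fourier frequency. In these coordinates the conjugacy equation loses no derivatives, so one application of Banach's fixed point theorem replaces the KAM diagonalization scheme. The proof also gives the optimal bound $O(\varepsilon)$ for the measure of the excluded frequencies.

## 1. Introduction

Consider
$$\partial_tu=(\nu+\varepsilon V(\omega t,x))\cdot\nabla u+\varepsilon W(\omega t)u,\qquad x\in\mathbb T^d,\tag{1}$$
with parameter $p=(\omega,\nu)\in\Omega=[1,2]^{n+d}$. Here $V\in C^\infty(\mathbb T^n\times\mathbb T^d;\mathbb R^d)$ and $W\in C^\infty(\mathbb T^n;OPS^{1-\kappa})$ for some $\kappa>0$. The family $W$ is symmetric hyperbolic: $W+W^*\in C^\infty(\mathbb T^n;OPS^0)$.

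We call $W$ *real* if it preserves real functions. We call it *reversible* if $W(\varphi)\mathcal R=-\mathcal RW(-\varphi)$, where $\mathcal Ru(x)=u(-x)$.

**Theorem.** *Fix $\sigma\ge0$ and integers $s,m\ge0$. There are $\delta_0,C>0$ with the following property. If $0<\gamma<1$ and $0<\varepsilon\le\delta_0\gamma$, there is a closed set $\Omega_*\subset\Omega$ with $|\Omega\setminus\Omega_*|\le C\gamma$ such that, for $p\in\Omega_*$:*

**(a)** *There are invertible operators $\mathcal U(\varphi)$ on $H^\sigma(\mathbb T^d)$, with $\|\mathcal U(\varphi)^{\pm1}\|\le C$, such that $u=\mathcal U(\omega t)v$ transforms (1) into*
$$\partial_tv=\Lambda v,\qquad\Lambda=\operatorname{diag}(\lambda_j)_{j\in\mathbb Z^d}.$$
*For $|a|\le s$, the strong derivatives $\partial_\varphi^a\,\mathcal U^{\pm1}$ are bounded from $H^{\sigma+|a|}$ to $H^\sigma$.*

**(b)** *We have $\lambda_j=i\nu^0\cdot j+z(j)+\rho_j$, where*
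$$|\nu^0-\nu|\le C\varepsilon,\qquad z\in S^{1-\kappa},\qquad|\rho_j|\le C\varepsilon\langle j\rangle^{-m}.$$
*The vector $\nu^0\in\mathbb R^d$, the symbol $z$ and the numbers $\rho_j$ are Lipschitz in $p$.*

**(c)** *If $V(-\varphi,-x)=V(\varphi,x)$ and $W$ is real and reversible, then all $\lambda_j$ are purely imaginary.*

Taking $\gamma=\varepsilon/\delta_0$ gives the main theorem of [BLM] (Theorem 2.4 of the arXiv version), with excluded measure $O(\varepsilon)$. The proof in [BLM] gives $O(\varepsilon^{\mathfrak a})$ for a small $\mathfrak a>0$.

### Previous proofs

To my knowledge, [BLM] contains the only previous proof. It follows the strategy of [BBM] and has three stages.

1. It quotes Moser's straightening theorem for vector fields [M], in the form of [FGMP].
2. It makes the perturbation smoothing by successive conjugations with pseudodifferential flows, following [BGMR].
3. It removes the smoothing remainder by a KAM scheme, under Melnikov conditions with loss of derivatives as in [BBHM]. This is the longest stage.

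Alazard and Shao [AS1, AS2], developing an idea of Hörmander [H2], showed that paradifferential calculus can turn small divisor problems into fixed point problems. Their reducibility theorems cover vector fields and finite systems $\omega\cdot\partial+A$ with $A$ odd. They do not cover stage 3, where the divisors contain infinitely many unknown eigenvalues.

### What is new

We replace stage 3 by an identity. Let $L$ be the final diagonal operator, including the time derivative. Let $X_r$ contain only Fourier modes of size $r$, and put $Y_r=[L,X_r]$ and $U_r=(1+X_1)\cdots(1+X_r)$. Then
$$U_\infty LU_\infty^{-1}=L-\sum_{r\ge1}U_{r-1}Y_rU_r^{-1}.$$
Small divisors make $X$ less regular than $Y$. But in each term of the sum, $Y_r$ carries the highest frequency. The sum is therefore as regular as $Y$, and we can solve for $Y$ by contraction in a single weighted $\ell^1$ space.

This removes the KAM induction, its tame estimates, and its nested parameter sets with their successive Lipschitz extensions. It requires no paradifferential calculus. We also shorten stage 2: a finite algebraic recursion produces a single generator, and no Egorov theorem for its flow is needed.

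Stage 1 is unchanged. Although [BLM] quotes it, we include the classical proof in the appendix, so that only textbook facts are assumed.

From [AS2] we borrow the device of extending the inverse divisors to resonant parameters. Ordered products and their multilinear expansions are familiar from nonlinear Fourier analysis [TT].

## 2. Notation and standard facts

Put $N=n+d$, $\tau=N+2$ and $\delta=\varepsilon/\gamma\le\delta_0$. We decrease $\delta_0$ finitely many times. Constants never depend on $\varepsilon,\gamma,p$. Increasing $m$, we may assume
$$m\ge\max(2\tau,\ \sigma+s+2),\qquad\text{and we set}\quad b=m+2\tau+1.$$
Write $\theta=(\varphi,x)$ and $k=(l,h)\in\mathbb Z^n\times\mathbb Z^d$. Vectors carry the $\ell^1$ norm, and $\langle k\rangle=1+|k|$.

We regard families $A(\varphi)$ as operators on functions of $\theta$. With
$$K=\omega\cdot\partial_\varphi-(\nu+\varepsilon V)\cdot\nabla-\varepsilon W,$$
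the conjugacy in (a) is the identity $K\mathcal U=\mathcal U(\omega\cdot\partial_\varphi-\Lambda)$.

**Lipschitz bounds.** For a function $F$ of $p$ with values in a Fréchet space, $F=\mathcal O(t)$ means that each seminorm satisfies
$$\|F(p)\|\le Ct,\qquad\|F(p)-F(p')\|\le Ct\gamma^{-1}|p-p'|.$$
Such bounds multiply under continuous bilinear maps. A quantity that is $\mathcal O(\varepsilon)$ has Lipschitz constant at most $C\delta$.

**Matrices.** Define the matrix of a family $A$ by
$$A(\varphi)e^{ij\cdot x}=\sum_kA(k,j)e^{ik\cdot\theta}e^{ij\cdot x}.$$
Then
$$(AA')(k,j)=\sum_{k'}A(k-k',j+h')\,A'(k',j).$$
Let $A_r$ be the part of $A$ with $|k|=r$. In particular, $A_0$ is diagonal and independent of $\varphi$. We use the complete norms
$$\|X\|_*=\sum_k\langle k\rangle^m\sup_j|X(k,j)|,\qquad\|Y\|_t=\sum_k\langle k\rangle^t\sup_j\langle j\rangle^m|Y(k,j)|,$$
and abbreviate $\|Y\|=\|Y\|_b$. Each norm of $A$ is the sum of the corresponding norms of the $A_r$. Since $\langle k+k'\rangle\le\langle k\rangle\langle k'\rangle$ and $\langle j\rangle\le\langle j+h'\rangle\langle k'\rangle$,
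$$\|XX'\|_*\le\|X\|_*\|X'\|_*,\qquad\|XYX'\|_0\le\|X\|_*\|Y\|_0\|X'\|_*.\tag{2}$$
The part of $X$ with a given $k$ is $e^{il\cdot\varphi}$ times a weighted shift by $h$. Hence
$$\|\partial_\varphi^aX(\varphi)\|_{H^t\to H^t}\le C\|X\|_*\qquad\text{if }|a|+|t|\le m.\tag{3}$$

**Pseudodifferential calculus.** Let $\Psi^\mu=C^\infty(\mathbb T^n;OPS^\mu)$. We use the following facts; see [RT, Chapters 4–5] and [H1, §§18.1, 23.1].

* **(P1)** $\Psi^\mu$ is defined by the seminorms $\sup_{k,j}\langle k\rangle^t\langle j\rangle^{|a|-\mu}|\Delta_j^aA(k,j)|$, where $\Delta_j$ denotes finite differences. A symbol on $\mathbb T^d\times\mathbb R^d$ can be chosen linearly and continuously in $A$.
* **(P2)** Operators of order $\mu$ map $H^{t+\mu}$ to $H^t$. Adjoints have order $\mu$, products order $\mu+\mu'$, and commutators order $\mu+\mu'-1$. All these operations are continuous.
* **(P3)** Conjugation by a diffeomorphism of $\mathbb T^d$ preserves $OPS^\mu$. The bounds are uniform when the diffeomorphism and its inverse stay bounded in $C^\infty$.
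* **(P4)** If $G\in OPS^1$ and $G+G^*\in OPS^0$, then $e^{tG}$ is a strongly continuous group on every Sobolev space. Its bounds for $|t|\le1$ are uniform when $G$ and $G+G^*$ stay bounded in these classes.

Let
$$\mathfrak g=\{A\in\Psi^{1-\kappa}:A+A^*\in\Psi^0\},$$
with the seminorms of both $A$ and $A+A^*$. This is a real Lie algebra with continuous bracket, because
$$[A,B]+[A,B]^*=[A+A^*,B]-[A^*,B+B^*].$$

## 3. Reduction to a smoothing perturbation

**Proposition 1** (Moser's theorem; [FGMP], proved in the appendix). *There is $\nu^0:\Omega\to\mathbb R^d$ with $\nu^0-\nu=\mathcal O(\varepsilon)$ such that, on the closed set*
$$\Omega_0=\{p\in\Omega:\ |\omega\cdot l-\nu^0\cdot h|\ge\gamma\langle k\rangle^{-\tau}\ \text{ for all }k\ne0\},$$
*there is $\beta=\mathcal O(\delta)$ in $C^\infty(\mathbb T^N;\mathbb R^d)$ satisfying*
$$\big(\omega\cdot\partial_\varphi-(\nu+\varepsilon V)\cdot\nabla\big)(x+\beta)=-\nu^0.$$
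*If $V$ is even, then $\beta$ is odd.*

In Sections 3 and 4, $p\in\Omega_0$. Put $\mathcal Au=u(x+\beta(\varphi,x))$ and $L_0=\omega\cdot\partial_\varphi-\nu^0\cdot\nabla$. The chain rule gives
$$\mathcal A^{-1}K\mathcal A=L_0-B,\qquad B=\varepsilon\mathcal A^{-1}W\mathcal A.$$

We check that $B=\mathcal O(\varepsilon)$ in $\mathfrak g$. Along a path of functions $\beta$, the derivative of $\mathcal A^{-1}A\mathcal A$, for fixed $A$, is its commutator with the vector field $(\mathcal A^{-1}\dot\beta)\cdot\nabla$. This has the same order as $A$. Apply this to the $\varphi$-derivatives and to the segment from $\beta(p)$ to $\beta(p')$. With (P3), it gives $\mathcal A^{-1}A\mathcal A=\mathcal O(1)$ in $\Psi^\mu$ for each fixed $A\in\Psi^\mu$. Moreover $\mathcal A^*=J\mathcal A^{-1}$, where $J$ is the Jacobian of the inverse diffeomorphism. Thus
$$B+B^*=\varepsilon\mathcal A^{-1}(W+W^*)\mathcal A+\varepsilon[J,\mathcal A^{-1}W^*\mathcal A]J^{-1}=\mathcal O(\varepsilon)\quad\text{in }\Psi^0.$$

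**Lemma 2.** *There are $G=\mathcal O(\delta)$ and $Z=\mathcal O(\varepsilon)$ in $\mathfrak g$ such that*
$$e^{-G}(L_0-B)e^G=L_0-Z_0-P,\qquad P=\mathcal O(\varepsilon)\ \text{ in the norm }\|\cdot\|.$$

*Proof.* Given $Z\in\mathfrak g$, define $G$ by $G_0=0$ and
$$G(k,j)=\frac{Z(k,j)}{i(\omega\cdot l-\nu^0\cdot h)}\qquad(k\ne0).$$
Then $[L_0,G]=Z-Z_0$. The inverse divisor is $\mathcal O(\gamma^{-1}\langle k\rangle^{2\tau+1})$. By (P1), $Z=\mathcal O(\varepsilon)$ in $\Psi^\mu$ implies $G=\mathcal O(\delta)$ and $Z_0=\mathcal O(\varepsilon)$ in $\Psi^\mu$. The same holds in $\mathfrak g$, because $Z\mapsto G$ and $Z\mapsto Z_0$ commute with adjoints.

Write $\operatorname{ad}A=[A,G]$ and $E=[L_0-B,G]=Z-Z_0-[B,G]$. For an integer $M\geq2$, Taylor's formula for $t\mapsto e^{-tG}(L_0-B)e^{tG}$ gives the asserted identity with
$$P=F(Z)-Z-\int_0^1\frac{(1-t)^M}{M!}\,e^{-tG}(\operatorname{ad}^ME)e^{tG}\,dt,\tag{4}$$
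where
$$F(Z)=B+[B,G]-\sum_{q=2}^M\frac{\operatorname{ad}^{q-1}E}{q!}.$$

Each term of $F(Z)-B$ is an iterated commutator of $B$ or $Z-Z_0$ with at least one $G$. So $F$ preserves the bound $\mathcal O(\varepsilon)$ in $\mathfrak g$. A commutator with an element of $\mathfrak g$ lowers the order by $\kappa$. Hence, for $Z,Z'=\mathcal O(\varepsilon)$ in $\mathfrak g$,
$$Z-Z'=\mathcal O(\varepsilon)\text{ in }\Psi^\mu\quad\Longrightarrow\quad F(Z)-F(Z')=\mathcal O(\varepsilon)\text{ in }\Psi^{\mu-\kappa}.$$
Take $Z=F^M(0)$, the $M$-th iterate. Since $F(0)=B$, both $F(Z)-Z$ and $\operatorname{ad}^ME$ are $\mathcal O(\varepsilon)$ in $\Psi^{1-(M+1)\kappa}$.

To estimate $P$, use (P4) and Duhamel's formula
$$e^{tG}-e^{tG'}=\int_0^te^{(t-t')G}(G-G')e^{t'G'}\,dt'.$$
They show that each $\varphi$-derivative of $e^{tG}$, and a difference in $p$, costs at most one $x$-derivative. Thus $\partial_\varphi^ae^{tG}=\mathcal O(1)$ as an operator $H^{\mu+|a|+1}\to H^\mu$, for every $\mu$, uniformly in $\varphi$ and $|t|\le1$.

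Put $b_1=b+m+N+1$ and fix $M$ with $M\kappa\ge3b_1+3$. By (4), $\partial_\varphi^aP=\mathcal O(\varepsilon)$ as an operator $H^{-b_1}\to H^{b_1}$ for $|a|\le b_1$. Therefore
$$\big(\langle l\rangle\langle j\rangle\langle j+h\rangle\big)^{b_1}P(k,j)=\mathcal O(\varepsilon)$$
uniformly in $k,j$. This weight is at least $\langle k\rangle^{b+N+1}\langle j\rangle^m$, so summing over $k$ finishes the proof. ∎

By (P1), $Z_0=\operatorname{diag}(z(j))$ with $z=\mathcal O(\varepsilon)$ in $S^{1-\kappa}$.

## 4. Diagonalization by one contraction

### The ordered product

For $\|X\|_*\le\frac12$, put
$$U_0=1,\qquad U_r=(1+X_1)(1+X_2)\cdots(1+X_r).$$
For $U$, the subscript denotes this partial product. Since $\sum_r\|X_r\|_*\le\frac12$, the sequences $U_r$ and $U_r^{-1}$ converge in the Banach algebra norm $\|\cdot\|_*$. Their limits $U$ and $U^{-1}$ have norm at most $\prod_r(1-\|X_r\|_*)^{-1}\le2$. Define
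$$Q(X)Y=\sum_{r\ge1}\big(U_{r-1}Y_rU_r^{-1}-Y_r\big).$$
This is linear in $Y$. The next lemma bounds it in the strong norm $\|\cdot\|$, using only the weak norm of $X$.

**Lemma 3.** *If $\|X\|_*,\|X'\|_*\le\frac12$, then*
$$\|Q(X)Y\|\le C\|X\|_*\|Y\|,\qquad\|Q(X)Y-Q(X')Y\|\le C\|X-X'\|_*\|Y\|.$$

*Proof.* Expand the products, using the geometric series for each $(1+X_i)^{-1}$. Then $Q(X)Y$ is a sum of words
$$\pm X_{i_1}\cdots X_{i_a}\,Y_r\,X_{i_{a+1}}\cdots X_{i_q},\qquad q\ge1,\quad0\le a\le q.$$
Each word occurs at most once, and **all its indices $i_1,\dots,i_q$ are at most $r$**. Its matrix is therefore supported in $|k|\le(q+1)r$. By (2), its norm $\|\cdot\|$ is at most
$$(q+1)^b(1+r)^b\,\|Y_r\|_0\prod_{t=1}^q\|X_{i_t}\|_*=(q+1)^b\,\|Y_r\|\prod_{t=1}^q\|X_{i_t}\|_*.$$
Summing over $r$, $a$ and the indices gives
$$\|Q(X)Y\|\le\|Y\|\sum_{q\ge1}(q+1)^{b+1}\|X\|_*^q\le C\|X\|_*\|Y\|.$$
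For the difference, replace $X$ by $X'$ one letter at a time. The same estimate gives the constant $\sum_{q\ge1}q\,2^{1-q}(q+1)^{b+1}<\infty$. ∎

### The fixed point

Choose $C_1$ with $\|P\|\le C_1\varepsilon$. The unknown $Y$ ranges over the closed ball $\mathcal B=\{\|Y\|\le2C_1\varepsilon\}$. Its diagonal part $Y_0$ will be the correction to the eigenvalues. Set
$$\lambda_j=i\nu^0\cdot j+z(j)+Y(0,j),\qquad L=\omega\cdot\partial_\varphi-\Lambda=L_0-Z_0-Y_0.$$
Then
$$[L,X](k,j)=D(k,j)X(k,j),\qquad D(k,j)=i\omega\cdot l-\lambda_{j+h}+\lambda_j.$$
For every $(p,Y)\in\Omega_0\times\mathcal B$, define $X=X(p,Y)$ by
$$X(k,j)=\frac{\overline{D(k,j)}}{\max\big(|D(k,j)|,\eta_{kj}\big)^2}\,Y(k,j),\qquad\eta_{kj}=\frac{\gamma}{\langle k\rangle^\tau\langle j\rangle^\tau}.\tag{5}$$
The function $w\mapsto\bar w/\max(|w|,\eta)^2$ equals $1/w$ for $|w|\ge\eta$. It is bounded by $\eta^{-1}$ and has Lipschitz constant $\eta^{-2}$ on $\mathbb C$.

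Take two pairs $(p,Y)$ and $(p',Y')$, and put $\Delta=|p-p'|+\|Y-Y'\|$. Since $z=\mathcal O(\varepsilon)$ in $S^1$, the mean value theorem gives
$$z(j+h)-z(j)=\mathcal O(\varepsilon|h|)\quad\text{uniformly in }j,h.\tag{6}$$
Hence $|D(k,j)-D'(k,j)|\le C\langle k\rangle\Delta$. Using $m\ge2\tau$ and $b=m+2\tau+1$ in (5), we obtain
$$\|X\|_*\le\gamma^{-1}\|Y\|\le2C_1\delta\le\tfrac12,$$
$$\|X-X'\|_*\le\gamma^{-1}\|Y-Y'\|+C\gamma^{-2}\|Y'\|\Delta\le C\gamma^{-1}\Delta.$$

Now define
$$T_p(Y)=P-Q\big(X(p,Y)\big)Y.$$
Lemmas 2 and 3 give
$$\|T_p(Y)\|\le C_1\varepsilon+C\delta\varepsilon,\qquad\|T_p(Y)-T_{p'}(Y')\|\le C\delta\Delta.\tag{7}$$
For small $\delta_0$, the map $T_p$ is thus a contraction of $\mathcal B$. From now on $Y=Y(p)$ is its fixed point. By (7), $Y=\mathcal O(\varepsilon)$ on all of $\Omega_0$. The fixed point equation reads
$$P-Y_0=\sum_{r\ge1}U_{r-1}Y_rU_r^{-1}.\tag{8}$$

## 5. Proof of the theorem

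Define the closed set
$$\Omega_*=\{p\in\Omega_0:\ |D(k,j)|\ge\eta_{kj}\ \text{ for all }k\ne0\text{ and all }j\}.$$

**Conjugacy.** For $p\in\Omega_*$, (5) gives $[L,X_r]=Y_r$ for $r\ge1$. Leibniz's rule applied to $U_r=U_{r-1}(1+X_r)$ yields
$$[L,U_r]U_r^{-1}=[L,U_{r-1}]U_{r-1}^{-1}+U_{r-1}Y_rU_r^{-1}.$$
Hence
$$[L,U_r]=\Big(\sum_{i=1}^rU_{i-1}Y_iU_i^{-1}\Big)U_r.$$
By (8), the right side converges to $(P-Y_0)U$ in $\|\cdot\|_*$. Passing to the limit in each matrix entry gives $[L,U]=(P-Y_0)U$, that is,
$$(L_0-Z_0-P)U=UL.$$
Thus $\mathcal U=\mathcal Ae^GU$ satisfies $K\mathcal U=\mathcal UL$.

The operators $\mathcal A^{\pm1}$ and $e^{\pm G}$ are bounded on every Sobolev space, and each $\varphi$-derivative costs them at most one $x$-derivative. The operators $U^{\pm1}$ satisfy (3). This gives the bounds in (a). By density, the conjugacy identity holds from $H^\sigma$ to $H^{\sigma-1}$, so it applies to $H^\sigma$ solutions of (1). This proves (a). Part (b) follows with $\rho_j=Y(0,j)$.

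**Measure.** Fix $k\ne0$ and $j$. By Proposition 1, (6) and $Y=\mathcal O(\varepsilon)$, the function
$$p\mapsto D(k,j)-i(\omega\cdot l-\nu\cdot h)$$
has Lipschitz constant at most $C\delta|k|$ on $\Omega_0$. Choose a coordinate in which $k$ has an entry of modulus at least $|k|/N$. If $p,p'\in\Omega_0$ differ only in that coordinate, the corresponding divisors satisfy
$$|D(k,j)-D'(k,j)|\ge(N^{-1}-C\delta)|k|\,|p-p'|\ge\frac{|p-p'|}{2N}.$$
So $\{p\in\Omega_0:|D(k,j)|<\eta_{kj}\}$ meets each line in that direction in a set of diameter at most $4N\eta_{kj}$. By Fubini's theorem,
$$|\Omega_0\setminus\Omega_*|\le4N\sum_{k,j}\eta_{kj}\le C\gamma.$$
The same argument for $\omega\cdot l-\nu^0\cdot h$ on $\Omega$ gives $|\Omega\setminus\Omega_0|\le C\gamma$.

**Symmetry.** The involution $g(\theta)\mapsto\overline{g(-\theta)}$ conjugates Fourier coefficients. An operator commuting with it has a real matrix, and one anticommuting with it has an imaginary matrix.

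Under the hypotheses of (c), $W$ has an imaginary matrix. Since $\beta$ is odd, $\mathcal A$ has a real matrix, so $B$ has an imaginary one. If $Z$ has an imaginary matrix, then $G$ has a real matrix and $F(Z)$ an imaginary one. Hence $Z=F^M(0)$ and, by (4), $P$ have imaginary matrices.

Likewise, if $Y$ has an imaginary matrix, then $D$ is imaginary and $X$ has a real matrix. So $T_p$ preserves the closed set of imaginary matrices in $\mathcal B$, and its fixed point lies in that set. Therefore $\lambda_j\in i\mathbb R$. ∎

**Remark (the bound $O(\varepsilon)$ is optimal).** Take $n=d=1$, $V=\cos(\varphi+x)$ and $W=0$. Then $u(t,x)=u_0(\phi_t(x+\omega t))$, where $\phi_t$ is the flow of $\dot y=\nu-\omega+\varepsilon\cos y$. If $|\nu-\omega|<\varepsilon$, all orbits but one converge to a sink. Any smooth $u_0\neq0$ vanishing at the sink gives $\|u(t)\|_{L^2}\to0$. This is incompatible with (a) and (c) for $\sigma=0$, so a strip of measure at least $\varepsilon$ must be excluded.

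## Appendix. Proof of Proposition 1

This is the classical Newton argument [M]. Write $|\cdot|_t$ for the $C^t(\mathbb T^N)$ norm, and $\Phi^*g=(\partial\Phi)^{-1}g\circ\Phi$ for the pullback of a vector field. Call a vector *vertical* if it lies in $\{0\}\times\mathbb R^d$. We use the standard inequalities
$$|gg'|_t\le C_t(|g|_t|g'|_0+|g|_0|g'|_t)$$
and, for small $|v|_1$,
$$|g\circ(\mathrm{id}+v)|_t+|(I+\partial v)^{-1}g|_t\le C_t(|g|_t+|g|_0|v|_{t+1}).$$

**Fixed final frequency.** Let $\mathcal D$ be the set of $(\omega,\zeta)\in\mathbb R^N$ for which $\alpha=(\omega,-\zeta)/\gamma$ satisfies $|\alpha\cdot k|\ge\langle k\rangle^{-\tau}$ for all $k\ne0$. Fix a point of $\mathcal D$ and put $f_0=(0,-\delta V)$. Starting from $w_0=0$ and $c_0=0$, we construct vertical fields $w_i,f_i$ and vertical constants $c_i$ with
$$\Phi_i^*(\alpha+f_0-c_i)=\alpha+f_i,\qquad\Phi_i=\mathrm{id}+w_i.$$
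Put
$$R_i=2^{(3/2)^i},\qquad\mu=\tau+N+2,\qquad a_i=|f_i|_0,\qquad A_i(t)=|f_i|_t+|w_i|_{t+1}.$$

Suppose that $|w_i|_1$ and $R_i^\mu a_i$ have stayed below a small fixed constant up to step $i$. The mean of $(\partial\Phi_i)^{-1}$ is close to $I$ and preserves vertical vectors. So we can choose $c_{i+1}$ such that
$$g=f_i-(\partial\Phi_i)^{-1}(c_{i+1}-c_i)$$
has mean zero. Then $|c_{i+1}-c_i|+|g|_0\le Ca_i$ and $|g|_t\le C_tA_i(t)$.

Let $\Pi$ be Fourier truncation to $|k|\le R_i$. Let $v_i$ be the mean zero solution of $\alpha\cdot\partial v_i=\Pi g$, and set $\Phi_{i+1}=\Phi_i\circ(\mathrm{id}+v_i)$. Then
$$f_{i+1}=(I+\partial v_i)^{-1}\big(g\circ(\mathrm{id}+v_i)-\Pi g\big).$$
Estimating Fourier coefficients gives
$$|v_i|_{t+2}+|\Pi g|_{t+2}\le C_tR_i^\mu\min(|g|_t,R_i^ta_i),$$
and $|g-\Pi g|_0\le C_tR_i^{\mu-t}|g|_t$ for $t>N$.

The standard inequalities now give $A_{i+1}(t)\le C_tR_i^\mu A_i(t)$. Since $R_0\cdots R_{i-1}\le R_i^2$ and $R_i$ grows faster than any exponential, it follows that $A_i(t)\le C_t\delta R_i^{3\mu}$, with a new $C_t$. Consequently, for $t>N$,
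$$a_{i+1}\le C\big(|\Pi g|_1|v_i|_0+|g-\Pi g|_0\big)\le CR_i^{2\mu}a_i^2+C_t\delta R_i^{4\mu-t}.\tag{9}$$

Take $t=12\mu$. For a large constant $C_*$ and then small $\delta_0$, (9) proves $a_i\le C_*\delta R_i^{-5\mu}$ by induction. This bound keeps $R_i^\mu a_i$ and the partial sums of $\sum|v_i|_1$, hence also $|w_i|_1$, below $C\delta$. So the construction continues indefinitely.

Using (9) with larger $t$, a bound $a_i\le C\delta R_i^{-q}$ improves to the same bound with exponent $\frac43(q-\mu)$ and a new constant. Starting from $q=5\mu$, these exponents tend to infinity. Thus $|v_i|_t\le C_{t,q}\delta R_i^{-q}$ for all $t,q$, and
$$\sum_i|\Phi_{i+1}-\Phi_i|_t\le C_t\sum_i(1+A_i(t))|v_i|_t\le C_t\delta.$$
The limit is a smooth diffeomorphism $\Phi$ with $\Phi^*(\alpha+f_0-\lim c_i)=\alpha$. If $V$ is even, every $f_i$ is even and every $v_i$ is odd, so $\Phi$ is odd.

Write $\gamma\lim c_i=(0,c)$ and $\Phi^{-1}(\theta)=(\varphi,x+\beta(\theta))$. Subtract a constant from $\beta$ so that $\beta(0)=0$. Then $|c|\le C\varepsilon$ and $|\beta|_t\le C_t\delta$. The operator $\mathcal L=\omega\cdot\partial_\varphi-(\zeta+c+\varepsilon V)\cdot\nabla$ satisfies
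$$(\mathcal Lg)\circ\Phi=\gamma\alpha\cdot\partial(g\circ\Phi),\qquad\mathcal L\beta=c+\varepsilon V.\tag{10}$$

**Dependence on parameters.** For two points of $\mathcal D$ at distance $\Delta$, (10) gives
$$\gamma\alpha\cdot\partial\big((\beta-\beta')\circ\Phi\big)=c-c'-\big((\mathcal L-\mathcal L')\beta'\big)\circ\Phi.$$
The last term has $C^t$ norm at most $C_t\delta(\Delta+|c-c'|)$. Taking means yields $|c-c'|\le C\delta\Delta$. Inverting $\alpha\cdot\partial$ and using $\beta(0)=\beta'(0)=0$ then yields $|\beta-\beta'|_t\le C_t\delta\gamma^{-1}\Delta$.

Extend each component of $c$ to $\mathbb R^N$ with the same supremum and Lipschitz bounds. For $p\in\Omega$, the equation $\zeta+c(\omega,\zeta)=\nu$ has a unique solution $\zeta=\nu^0(p)$ by contraction, and $\nu^0-\nu=\mathcal O(\varepsilon)$. If $p\in\Omega_0$, then $(\omega,\nu^0)\in\mathcal D$, and (10) gives $\mathcal L(x+\beta)=-\nu^0$. ∎

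## References

[AS1] T. Alazard, C. Shao, *KAM via standard fixed point theorems*, arXiv:2312.13971.

[AS2] T. Alazard, C. Shao, *Paracomposition operators and paradifferential reducibility*, arXiv:2410.17211.

[BBHM] P. Baldi, M. Berti, E. Haus, R. Montalto, *Time quasi-periodic gravity water waves in finite depth*, Invent. Math. 214 (2018), 739–911.

[BBM] P. Baldi, M. Berti, R. Montalto, *KAM for quasi-linear and fully nonlinear forced perturbations of Airy equation*, Math. Ann. 359 (2014), 471–536.

[BGMR] D. Bambusi, B. Grébert, A. Maspero, D. Robert, *Growth of Sobolev norms for abstract linear Schrödinger equations*, arXiv:1706.09708.

[BLM] D. Bambusi, B. Langella, R. Montalto, *Reducibility of non-resonant transport equation on $\mathbb T^d$ with unbounded perturbations*, Ann. Henri Poincaré 20 (2019), 1893–1929; arXiv:1808.01504.

[FGMP] R. Feola, F. Giuliani, R. Montalto, M. Procesi, *Reducibility of first order linear operators on tori via Moser's theorem*, J. Funct. Anal. 276 (2019), 932–970.

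[H1] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[H2] L. Hörmander, *The Nash–Moser theorem and paradifferential operators*, in Analysis, et cetera, Academic Press, 1990.

[M] J. Moser, *A rapidly convergent iteration method and non-linear differential equations II*, Ann. Scuola Norm. Sup. Pisa 20 (1966), 499–535.

[RT] M. Ruzhansky, V. Turunen, *Pseudo-Differential Operators and Symmetries*, Birkhäuser, 2010.

[TT] T. Tao, C. Thiele, *Nonlinear Fourier analysis*, arXiv:1201.5129.
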